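\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\PP{\mathcal{P}}

\begin{document}

\title[Dehn twists and Painlev\'e VI]{Dehn twists, Poisson brackets and the irreducibility of Painlev\'e VI.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This note concerns the complex cubic surfaces $S=S_{(A,B,C,D)}$ with equation
\begin{equation}
F:=x^2+y^2+z^2+xyz-Ax-By-Cz-D=0,
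\end{equation}
and the group $\Gamma_2^*$ generated by their three involutions
\begin{equation}
s_x:x\mapsto A-x-yz,\quad s_y:y\mapsto B-y-zx,\quad s_z:z\mapsto C-z-xy,
\end{equation}
each of which fixes the other two coordinates. Cantat and Loray \cite{CL} determined the geometric structures preserved by this group, and deduced that the sixth Painlev\'e equation is irreducible in the sense of Malgrange. We give a short proof of both results. It computes all differential invariants of the group at once, so that no classification of Lie pseudo-groups is needed.

\subsection{Character varieties and the Cayley cubic}
When
\begin{equation}\label{eq:param}
\begin{gathered}
A=ab+cd,\quad B=bc+ad,\quad C=ac+bd,\\
D=4-a^2-b^2-c^2-d^2-abcd,
\end{gathered}
\end{equation}
the surface $S$ is the $\mathsf{SL}(2,\C)$-character variety of a sphere with four punctures and boundary traces $a,b,c,d$. The automorphisms
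$$
g_x=s_z\circ s_y,\qquad g_y=s_x\circ s_z,\qquad g_z=s_y\circ s_x
$$
come from Dehn twists; they generate a subgroup $\Gamma_2$ of $\Gamma_2^*$. The surface $S_C=S_{(0,0,0,4)}$ is the Cayley cubic.

Throughout, $N$ is a positive integer and
$$
G=\langle g_x^N,\,g_y^N,\,g_z^N\rangle .
$$
Every finite index subgroup of $\Gamma_2^*$ contains such a group. The following statement therefore contains Theorem D of \cite{CL} (we use the numbering of the arXiv version).

\begin{thmA}
On any of the surfaces $S$, no holomorphic curve of finite type, no singular holomorphic foliation and no singular holomorphic web is $G$-invariant. A $G$-invariant meromorphic affine structure exists if and only if $S=S_C$. This happens exactly when $(a,b,c,d)$ is $(0,0,0,0)$ or a permutation of $\pm(2,2,2,-2)$.
\end{thmA}

\subsection{Painlev\'e VI equation}
For $\theta\in\C^4$, the equation $P_{VI}(\theta)$ is
\begin{multline*}
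q''=\frac12\Big(\frac1q+\frac1{q-1}+\frac1{q-t}\Big)q'^2-\Big(\frac1t+\frac1{t-1}+\frac1{q-t}\Big)q'\\
+\frac{q(q-1)(q-t)}{2t^2(t-1)^2}\Big((\theta_4-1)^2-\frac{\theta_1^2\,t}{q^2}+\frac{\theta_2^2\,(t-1)}{(q-1)^2}+\frac{(1-\theta_3^2)\,t(t-1)}{(q-t)^2}\Big).
\end{multline*}
Its monodromy is the action of $\Gamma_2$ on the surface $S$ given by
\begin{equation}\label{eq:theta}
(a,b,c,d)=(2\cos\pi\theta_1,\,2\cos\pi\theta_2,\,2\cos\pi\theta_3,\,2\cos\pi\theta_4).
\end{equation}
Its foliation is the kernel of a closed rational $2$-form $\omega$. One calls the equation \emph{irreducible in the sense of Malgrange} when the Galois groupoid of this foliation is the pseudo-group of all transformations preserving $\omega$.

\begin{thmB}
The equation $P_{VI}(\theta)$ is irreducible in the sense of Malgrange unless $S=S_C$, that is, unless
\begin{itemize}
\item all the $\theta_i$ belong to $\frac12+\Z$, or
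\item all the $\theta_i$ belong to $\Z$ and their sum is odd.
\end{itemize}
\end{thmB}

This is Theorem E of \cite{CL}. The parity is printed there as ``even''. That is a misprint, since the list must contain Picard's parameter $(0,0,0,1)$; see the Appendix. The exceptions are known to be genuine. Okamoto's birational symmetries \cite{Ok} carry them all to $(0,0,0,1)$, for which Casale proved that the foliation is transversely affine \cite{Ca2}.

\subsection{Differential invariants}\label{par:diff}
Let $S^\circ$ be the smooth locus of $S$. It carries the area form
\begin{equation}\label{eq:omega}
\Omega=\frac{dx\wedge dy}{F_z}=\frac{dy\wedge dz}{F_x}=\frac{dz\wedge dx}{F_y},
\end{equation}
where $F_x,F_y,F_z$ are the partial derivatives of $F$. The letter $U$ will denote a $G$-invariant open subset of $S^\circ$ whose complement in $S^\circ$ is a proper analytic subset, possibly empty.

Fix $n\geq1$ and $k\geq 0$, and let $J(U)$ be the manifold of $k$-jets at $0$ of holomorphic maps $f:(\C^n,0)\to U$. In a chart, a jet consists of its base point $f(0)$ and its derivatives of orders $1$ to $k$. A \emph{differential function} on $U$ is a meromorphic function $\Phi$ on $J(U)$ which, over a neighborhood of each point of $U$, is a quotient of two polynomials in the derivatives whose coefficients are holomorphic functions of the base point. By the chain rule, this condition does not depend on the holomorphic chart. A local biholomorphism $\varphi$ \emph{preserves} $\Phi$ if $\Phi(\varphi\circ f)=\Phi(f)$.

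Theorems A and B will be deduced from the next statement and its proof.

\begin{thmC}
Assume $S\neq S_C$. A differential function on $U$ which is preserved by $G$ is preserved by every germ of biholomorphism $\varphi:(U,p)\to(U,p')$ such that $\varphi^*\Omega=\Omega$.
\end{thmC}

Here is the argument. Write $x=2\cosh\xi$, $y=2\cosh\eta$, $z=2\cosh\zeta$. In suitable coordinates $g_z$ is a shear, and an invariant of this shear is also invariant under the Hamiltonian flows of $\zeta$ and $\zeta^2$. The Poisson brackets of $\xi,\eta,\zeta$ and their squares produce all jets of functions, unless $\{\xi,\eta\}$ is constant. An explicit formula shows that $\{\xi,\eta\}$ is constant only on $S_C$.

\subsection{Earlier work}
In \cite{CL}, Cartan's classification of pseudo-groups of the plane, in the algebraic form due to Casale \cite{Ca1}, reduces Theorem B to the absence of invariant webs and of invariant multivalued affine structures. Affine structures are excluded by means of the fundamental group of $S^\circ$, the singularities of cubic surfaces, and the developing map on the orbifold cover. A second argument treats the multivalued case. Casale and Davy \cite{CD} obtain Theorem B for very general $\theta$ by degeneration.

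The closest later work is that of Diaw, Diarra, Loray and Tangue Ndawa \cite{DDLT}, which I know only through extracts. They revisit the problem with $3$-webs and the Hess connection, and they also reduce Theorem B to webs and affine structures by Cartan's theorem. The Hess connection of the fibrations $x$ and $y$ is determined by $\{\xi,\eta\}$, so our way of recognizing $S_C$ is akin to theirs.

The present proof uses neither Cartan's classification, nor multivalued structures, nor the fundamental group or the singularities of $S$. Theorems A and C are proved from scratch. Theorem B needs in addition the Riemann--Hilbert correspondence and the description of a Galois groupoid by its invariants; both are stated in section~\ref{sec:painleve}.

Several ingredients are borrowed. The action of a twist on its invariant conics is described in \cite{Go1} and \cite[\S5.1]{CL}, and the coordinates of Lemma~\ref{lem:normal} are essentially those of Jimbo \cite{Ji}. Passing from a twist to a Hamiltonian flow through irrational rotations is the method of Goldman and Xia \cite{Go1,GX}; see \cite{Go2} for invariant meromorphic functions. We apply it to jets, where it yields two flows instead of one. Poisson algebras generated by powers of the coordinates on such cubics are studied by Andrist \cite{An}. The use of leading terms in Lemma~\ref{lem:lie} is classical in the theory of infinite Lie groups \cite{SS}.

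%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The family of surfaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Poisson brackets}
The cubic $F$ is irreducible. Indeed, its leading term is $xyz$, so a factor of degree one would make $S$ contain a plane on which a coordinate is constant, and there is no such plane. Hence $S^\circ$ and $U$ are connected, and none of $F_x,F_y,F_z$ vanishes identically on $S$.

Define the Poisson bracket by $dH\wedge dH'=\{H,H'\}\,\Omega$, and put $X_H=\{H,\cdot\}$. A vector field acts on jets through its flow. This lift to $J(U)$ respects Lie brackets, and its value at $f$ depends only on the $k$-jet of the field at $f(0)$. We write $X_H\Phi$ for the derivative of a differential function $\Phi$ along the lift of $X_H$. For $p\in U$, the space
$$
L_p(\Phi)=\{\text{germs of holomorphic functions $H$ at $p$ with } X_H\Phi=0\}
$$
is thus a Lie algebra for the Poisson bracket, and it contains the constants.

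\subsection{The Cayley cubic}
Near a point of $S^\circ$ with no coordinate equal to $\pm2$, choose holomorphic functions $\xi,\eta,\zeta$ such that
$$
x=2\cosh\xi,\qquad y=2\cosh\eta,\qquad z=2\cosh\zeta .
$$

\begin{lem}\label{lem:cayley}
The function $\{\xi,\eta\}$ is constant if and only if $S=S_C$.
\end{lem}

\begin{proof}
We have $F_z=\{x,y\}=4\sinh\xi\sinh\eta\,\{\xi,\eta\}$. On $S$, the square of $F_z$ is the discriminant of $F$ with respect to $z$:
$$
F_z^2=(xy-C)^2-4(x^2+y^2-Ax-By-D).
$$
Therefore
$$
\{\xi,\eta\}^2=1+\frac{4Ax+4By-2Cxy+C^2+4D-16}{(x^2-4)(y^2-4)} .
$$
The functions $x,y$ are local coordinates at a generic point, and the numerator has degree at most $2$. So the fraction is constant if and only if its numerator is zero, that is, $A=B=C=0$ and $D=4$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dynamics of Dehn twists}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

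We treat $g_z$. A cyclic permutation of the variables and parameters gives the same statements for $g_x$ and $g_y$.

\subsection{A normal form}

\begin{lem}\label{lem:normal}
There is a finite set $E_z\subset\C$, containing $\pm2$, and a local biholomorphism
$$
\psi:\{(\zeta,\tau)\in\C^2\ ;\ 2\cosh\zeta\notin E_z\}\to S^\circ
$$
such that $\psi(\zeta,\cdot)$ identifies $\C/2\pi i\Z$ with the conic $S\cap\{z=2\cosh\zeta\}$, and
$$
\psi^*\Omega=d\tau\wedge d\zeta,\qquad g_z(\psi(\zeta,\tau))=\psi(\zeta,\tau+2\zeta).
$$
In particular, $g_z$ preserves $\Omega$.
\end{lem}

\begin{proof}
For $z\neq\pm2$, the equations $F_x=F_y=0$ have the solution
$$
x_0=\frac{Bz-2A}{z^2-4},\qquad y_0=\frac{Az-2B}{z^2-4}.
$$
The rational function $R(z)=-F(x_0,y_0,z)$ is equivalent to $-z^2$ at infinity, so it is not zero. Let $E_z$ consist of $\pm2$ and the zeros of $R$. For $z=2\cosh\zeta\notin E_z$, put $\lambda=e^\zeta$ and
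$$
u=(x-x_0)+\lambda(y-y_0),\qquad v=(x-x_0)+\lambda^{-1}(y-y_0).
$$
These are affine coordinates on the plane of height $z$, in which
$$
F=uv-R(z),\quad s_x(u,v)=(-v,-u),\quad s_y(u,v)=(-\lambda^2v,-\lambda^{-2}u).
$$
So the conic is smooth and $g_z(u,v)=(\lambda^2u,\lambda^{-2}v)$. Define $\psi(\zeta,\tau)$ by $u=e^\tau$ and $v=R(z)e^{-\tau}$. From
$$
F_x=u+v,\qquad y-y_0=\frac{u-v}{\lambda-\lambda^{-1}},\qquad dz=(\lambda-\lambda^{-1})\,d\zeta,
$$
we get $dy\wedge dz=F_x\,d\tau\wedge d\zeta$. Thus $\psi^*\Omega=d\tau\wedge d\zeta$, and $\psi$ is a local biholomorphism.
\end{proof}

\subsection{From one twist to two flows}

\begin{pro}\label{pro:flows}
Let $\Phi$ be a differential function on $U$ preserved by $g_z^N$. If $p\in U$ and $z(p)\notin E_z$, then $\zeta$ and $\zeta^2$ belong to $L_p(\Phi)$.
\end{pro}

\begin{proof}
Pull $\Phi$ back to $V=\psi^{-1}(U)$, where $X_\zeta=-\partial_\tau$ and $X_{\zeta^2}=-2\zeta\partial_\tau$. The set $V$ is the complement of a proper analytic subset in the domain of $\psi$. Hence it is connected and it meets $i\R\times\C$. Choose a bidisc $W\subset V$ which meets $i\R\times\C$ and over which $\Phi=P/Q$, with $P$ and $Q$ as in \S\ref{par:diff}.

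Take $(\zeta_0,\tau_0)\in W$ with $\zeta_0\in i\pi(\R\setminus\Q)$, and a jet $f$ based at this point with $Q(f)\neq0$. Consider the shears
$$
T_{\alpha,\beta}(\zeta,\tau)=(\zeta,\ \tau+\alpha(\zeta-\zeta_0)+\beta).
$$
The jet $T_{\alpha,\beta}\circ f$ has base point $(\zeta_0,\tau_0+\beta)$, and its derivatives are affine functions of $\alpha$. Consequently
$$
K(\alpha,\beta)=P(T_{\alpha,\beta}\circ f)\,Q(f)-P(f)\,Q(T_{\alpha,\beta}\circ f)
$$
is a polynomial in $\alpha$ whose coefficients are holomorphic on a disc $|\beta|<\varepsilon$. When
\begin{equation}\label{eq:pairs}
(\alpha,\beta)=(2Nm,\ 2Nm\zeta_0+2\pi il),\qquad m,l\in\Z,
\end{equation}
the shear $T_{\alpha,\beta}$ is a lift of $g_z^{Nm}$, so it preserves $\Phi$. Hence $K$ vanishes at every pair (\ref{eq:pairs}) with $|\beta|<\varepsilon$.

Suppose that $K\neq0$, and let $K_r(\beta)\alpha^r$ be its leading term. Let $\beta_*$ be any purely imaginary point of the disc. As $\zeta_0/i\pi$ is irrational, there is a sequence of pairs (\ref{eq:pairs}) with $\alpha\to\infty$ and $\beta\to\beta_*$. Dividing by $\alpha^r$ and taking the limit gives $K_r(\beta_*)=0$. So $K_r=0$, a contradiction.

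Thus $\Phi(T_{\alpha,\beta}\circ f)=\Phi(f)$ for all small $\alpha$ and $\beta$. Differentiating, we find that $X\Phi$ vanishes at $f$ for $X=\partial_\tau$ and for $X=\zeta\partial_\tau$. For both fields, the holomorphic function $Q^3\,X\Phi$ on $J(W)$ therefore vanishes at all jets whose base point has $\zeta\in i\pi(\R\setminus\Q)$. These values of $\zeta$ accumulate, so $X\Phi=0$ over $W$, and then over $V$ by connectedness.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariant geometric structures}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Theorem C, and then Theorem A. Call a point of $U$ \emph{generic} if $x\notin E_x$, $y\notin E_y$, $z\notin E_z$ and $F_xF_yF_z\neq0$ at this point. Generic points form a dense open subset of $U$. At such a point, $d\xi$, $d\eta$ and $d\zeta$ are pairwise independent, by (\ref{eq:omega}).

\subsection{A Lie algebra of germs}

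\begin{lem}\label{lem:lie}
Let $p$ be a generic point. Let $L$ be a Lie algebra of germs at $p$, for the Poisson bracket, which contains $1,\xi,\eta,\zeta,\xi^2,\eta^2,\zeta^2$. If $h=\{\xi,\eta\}$ is not constant, then every finite jet of function at $p$ is the jet of an element of $L$.
\end{lem}

\begin{proof}
Subtracting constants from $\xi,\eta,\zeta$ changes neither $h$ nor the span of the seven functions, so we may assume that $\xi,\eta,\zeta$ vanish at $p$.

We first find a nonzero element of $L$ which vanishes to order at least $3$. Put $\kappa=\{\xi,\{\xi,\eta^2\}\}$. Since $\{\xi^2,\{\xi^2,\eta^2\}\}=4\xi^2\kappa$, the germ
$$
\xi^2\,(\kappa-\kappa(p))
$$
belongs to $L$, and it suffices to check that $\kappa$ is not constant. In the coordinates $(\xi,\eta)$ we have $\{\xi,\cdot\}=h\,\partial_\eta$, hence $\eta\kappa=\partial_\eta(\eta^2h^2)$. If $\kappa$ were constant, integration from $\eta=0$ would give $h^2=\kappa/2$, and $h$ would be constant.

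Now let $\PP_m$ be the space of homogeneous polynomials of degree $m$ on $T_pS$. Let $L_m\subset\PP_m$ consist of the terms of degree $m$ of those elements of $L$ which vanish to order at least $m$. For the bracket defined by the constant form $\Omega_p$, we have
$$
\{L_i,L_j\}\subset L_{i+j-2}.
$$
Clearly $L_0=\PP_0$ and $L_1=\PP_1$. Also $L_2=\PP_2$, because the squares of three pairwise independent linear forms span $\PP_2$. The Lie algebra $\PP_2\simeq\mathfrak{sl}(2,\C)$ acts irreducibly on $\PP_m$, so each $L_m$ is either $0$ or $\PP_m$.

By the first step, $L_m=\PP_m$ for some $m\geq3$. Brackets with $\PP_1$ are partial derivatives, so $L_3=\PP_3$. Since $\{\PP_3,\PP_j\}\neq0$ for $j\geq1$, the equality $L_j=\PP_j$ implies $L_{j+1}=\PP_{j+1}$. Hence $L_j=\PP_j$ for all $j$, and any finite jet can be matched one degree at a time.
\end{proof}

\subsection{Proof of Theorem C}
Let $\Phi$ be preserved by $G$, and let $H$ be any holomorphic function on an open subset of $U$. Let $p$ be a generic point of this subset. By Proposition~\ref{pro:flows} and Lemma~\ref{lem:cayley}, Lemma~\ref{lem:lie} applies to $L_p(\Phi)$. So $H$ has the same $(k+1)$-jet at $p$ as an element of $L_p(\Phi)$, and $X_H\Phi$ vanishes at every jet based at $p$ where $\Phi$ is holomorphic. By density, $X_H\Phi=0$. In other words, every local vector field preserving $\Omega$ annihilates $\Phi$.

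It remains to integrate. Let $\varphi:(U,p)\to(U,p')$ preserve $\Omega$, the points $p,p'$ now being arbitrary. In a chart where $\Omega=dw_1\wedge dw_2$, small translations preserve $\Omega$ and $\Phi$. As $U$ is connected, we may compose $\varphi$ with finitely many of them and assume that $p=p'$ is the origin of such a chart. The germs
$$
\varphi_\varepsilon(w)=\varepsilon^{-1}\varphi(\varepsilon w),\qquad|\varepsilon|\leq1,
$$
preserve $\Omega$ and depend holomorphically on $\varepsilon$. Their velocity fields preserve $\Omega$, so $\Phi(\varphi_\varepsilon\circ f)$ does not depend on $\varepsilon$. Finally, $\varphi_0=d\varphi(0)$ lies in $\mathsf{SL}(2,\C)$, which is generated by the flows of $w_1\partial_{w_2}$ and $w_2\partial_{w_1}$. Hence $\varphi_0$ preserves $\Phi$, and so does $\varphi_1=\varphi$. \qed

\subsection{Proof of Theorem A}
The assertion on $(a,b,c,d)$ is checked in the Appendix.

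\subsubsection{Curves}
A closed analytic curve $Z\subset S$ is of finite type if its normalization is a finite union of compact Riemann surfaces with finitely many points removed. Suppose that $Z$ is $G$-invariant, and let $Z_0$ be a component of its normalization. One of the coordinates, say $z$, is not constant on $Z_0$, so $z(Z_0)$ is open.

Assume that $z(Z_0)$ meets $[-2,2]$. Then it contains a value $2\cosh\zeta_0\notin E_z$, with $\zeta_0\in i\pi(\R\setminus\Q)$, whose conic is not a component of $Z$. This conic is a copy of $\C^*$ on which $g_z^N$ is an irrational rotation (Lemma~\ref{lem:normal}). It meets $Z$ in a nonempty, closed, discrete and invariant set, which is impossible.

So $z(Z_0)$ avoids $[-2,2]$. The root $\lambda$ of $\lambda+\lambda^{-1}=z$ with $|\lambda|<1$ is then a bounded nonconstant holomorphic function on $Z_0$. It extends across the punctures, which contradicts the maximum principle.

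\subsubsection{Foliations and webs}
A singular web with $r\geq1$ directions is locally given by a nonzero holomorphic section $\sigma$ of $\mathrm{Sym}^rT^*S^\circ$, up to a factor; foliations are the case $r=1$. For a $1$-jet $f:(\C^2,0)\to S^\circ$, the pull-back $f^*\sigma$ at the origin is a binary form of degree $r$. The ratios of its coefficients are differential functions, and they determine the web. If the web is $G$-invariant, so are they.

Let $p$ be a generic point with $\sigma(p)\neq0$. By Proposition~\ref{pro:flows}, the Hamiltonian flow of $(\zeta-\zeta(p))^2$ preserves the web. This flow consists of the shears $\tau\mapsto\tau+\alpha(\zeta-\zeta(p))$. They fix $p$, and the only direction at $p$ with a finite orbit is $\ker d\zeta$. So every direction of the web at $p$ equals $\ker d\zeta$. It equals $\ker d\xi$ for the same reason, a contradiction. Note that this argument applies to $S_C$ as well.

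\subsubsection{Affine structures}
Away from its polar set, an invariant meromorphic affine structure is a $G$-invariant holomorphic affine structure on a set $U$ as in \S\ref{par:diff}. We need no condition along the polar set. Write a $2$-jet $f:(\C^2,0)\to U$ in an affine chart. The coefficients of
$$
df(0)^{-1}\circ d^2f(0)
$$
do not depend on the affine chart, so they are $G$-invariant differential functions. A local biholomorphism which preserves them is affine, as one sees by taking $f$ affine. If $S\neq S_C$, Theorem C therefore makes every area-preserving germ affine. But in a chart where $\Omega=dw_1\wedge dw_2$, the germ $(w_1,w_2+w_1^2)$ preserves $\Omega$ and has the same $1$-jet at the origin as the identity, so it cannot be affine. Hence $S=S_C$.

Conversely, the classical parametrization
$$
w\mapsto\big(-2\cosh w_1,\,-2\cosh w_2,\,-2\cosh(w_1+w_2)\big)
$$
identifies $S_C$ with the quotient of $\C^2$ by the maps $w\mapsto\pm w+2\pi i\nu$, $\nu\in\Z^2$. It ramifies only over the four nodes, so it defines an affine structure on $S_C^\circ$. This structure is $\Gamma_2^*$-invariant, because $s_x$, $s_y$, $s_z$ lift to the linear maps $(w_1+2w_2,-w_2)$, $(-w_1,2w_1+w_2)$, $(w_1,-w_2)$. \qed

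%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Irreducibility of the sixth Painlev\'e equation}\label{sec:painleve}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Phase space and monodromy}
Let $\M$ be Okamoto's phase space of $P_{VI}(\theta)$. It is a smooth algebraic threefold, birational to the space of triples $(t,q,q')$ and fibered by $t$ over $Y=\C\setminus\{0,1\}$. Let $\F=\ker\omega$ be the Painlev\'e foliation on $\M$, and $\widetilde Y$ the universal cover of $Y$. We use the Riemann--Hilbert correspondence in the following form, due to Inaba, Iwasaki and Saito \cite{IIS}.

\smallskip
{\sl Let $S$ be given by (\ref{eq:param}) and (\ref{eq:theta}). There is a holomorphic covering map $\Pi$ from $\widetilde Y\times S^\circ$ onto a dense open subset of $\M$ which sends each curve $\widetilde Y\times\{p\}$ to a leaf of $\F$. Its deck group $\pi_1(Y)$ acts diagonally, and the group induced on the factor $S^\circ$ is $\Gamma_2$.}
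\smallskip

The map $\Pi$ is transcendental. This is harmless here, since the notion of differential function is invariant under holomorphic changes of coordinates.

\subsection{The Galois groupoid}
The Galois groupoid of $\F$ is the smallest algebraic Lie pseudo-group containing the flows of all local holomorphic vector fields tangent to $\F$ \cite{Ma,Ca1}. These flows preserve $\omega$, hence so does the Galois groupoid.

A \emph{$k$-frame} on $\M$ is the $k$-jet of a local biholomorphism $(\C^3,0)\to\M$. We need one general fact, valid on any smooth algebraic variety (see \cite[\S1.2]{Ca1}, or \cite[\S2]{BCD}).

\smallskip
{\sl An algebraic Lie pseudo-group is determined by its rational differential invariants: it is the pseudo-group of symmetries of those rational functions on the spaces of $k$-frames, $k\geq0$, which it preserves.}

\subsection{Proof of Theorem B}
Assume $S\neq S_C$. Let $\Phi$ be a rational function on the space of $k$-frames of $\M$ which is preserved by all flows tangent to $\F$. By the fact just quoted, it suffices to show that every local biholomorphism preserving $\omega$ preserves $\Phi$. By analytic continuation, we may check this over the image of $\Pi$. So we pull $\Phi$ and $\omega$ back to $\widetilde Y\times S^\circ$, where $\F$ is spanned by $\partial_t$.

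A frame is now a pair $(e,f)$ of $k$-jets of maps from $(\C^3,0)$ to $\widetilde Y$ and to $S^\circ$. The lift of a tangent field $\mu(t,p)\,\partial_t$ fixes $f$, and moves $e$ with velocity the $k$-jet of $\mu\circ(e,f)$. This velocity is arbitrary, because $(e,f)$ is invertible. Hence $\Phi$ does not depend on $e$: it is a differential function on $S^\circ$, with $n=3$. It is invariant under the deck group, so it is preserved by $\Gamma_2$.

Similarly, $\omega$ is closed and $\partial_t$ lies in its kernel, so $\omega=\rho\,\Omega$ for a nonzero meromorphic function $\rho$ on $S^\circ$. The group $\Gamma_2$ preserves $\omega$ and $\Omega$, hence $\rho$. By Theorem C with $k=0$, the function $\rho$ is constant.

A local biholomorphism which preserves $\omega$ preserves its kernel. It therefore has the form
$$
(t,p)\mapsto(\chi(t,p),\varphi(p)),\qquad\text{with }\varphi^*\Omega=\Omega .
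$$
By Theorem C, it preserves $\Phi$. This proves irreducibility; the values of $\theta$ for which $S=S_C$ are computed below. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: the parameters of the Cayley cubic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By (\ref{eq:param}), the condition $S=S_C$ is the symmetric system
$$
ab=-cd,\quad bc=-ad,\quad ac=-bd,\quad a^2+b^2+c^2+d^2+abcd=0 .
$$
Suppose that one of the traces vanishes, say $d=0$. Then at most one of $a,b,c$ is nonzero, and the last equation gives $(0,0,0,0)$. If no trace vanishes, the product of the first and third equations gives $a^2=d^2$. By symmetry the four squares are equal, and $abcd=-a^2b^2=-a^4$. The last equation then gives $a^2=4$. So each trace is $\pm2$, and an odd number of them are negative. Conversely, all these quadruples solve the system.

By (\ref{eq:theta}), the first case means that all the $\theta_i$ lie in $\frac12+\Z$. The second means that they are integers with an odd sum.

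\end{document}
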